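\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cD}{\mathcal D}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\rk}{rank}

\title{On Darboux Integrability and Symmetries Depending on Arbitrary Functions in Any Number of Variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gubbiotti, Levi and Scimiterna conjectured that an equation is Darboux integrable exactly when it has generalized symmetries depending on arbitrary functions. We prove a sharp form of this conjecture for partial differential equations in any number $n$ of independent variables. A scalar second order equation is Darboux integrable if and only if it has one symmetry of order at least two depending on an arbitrary function of $n-1$ arguments. For an equation of order $m$ with squarefree symbol the criterion is $m-1$ such symmetries along distinct characteristics. None of these numbers can be lowered. The key step is to prove that these symmetries act as master symmetries. We also give a criterion for all Cauchy--Kovalevskaya systems. For reversible rational systems on $\Z^n$ we construct the symmetries from the integrals and prove a partial converse.
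\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

Among the equations with an infinite point group listed by Medolaghi \cite{m98} is the Liouville equation
\begin{equation}
u_{xy}=e^u .
\end{equation}
It is Darboux integrable: the function $w=u_{xx}-\frac12u_x^2$ satisfies $D_yw=0$, and the same holds with $x$ and $y$ exchanged. Moreover, as Zhiber and Shabat found \cite{zs}, it has the symmetry
\begin{equation}
Q=(D_x+u_x)F(x,w,D_xw,\dots,D_x^kw)
\end{equation}
for every function $F$. Gubbiotti, Levi and Scimiterna \cite{gls} conjectured that these two properties always occur together, for partial differential equations (PDE's) and for partial difference equations, provided generalized symmetries are counted. They observed on examples that such symmetries behave as master symmetries, in the sense that their commutators have higher order. They also asked how all this is related to factorization.

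The published progress known to us concerns two independent variables. Startsev \cite{s17a} pointed out that for scalar equations $u_{xy}=f(x,y,u,u_x,u_y)$ the conjecture, with an arbitrary function in each characteristic direction, follows from the theory of Laplace invariants \cite{zss,sz,ak,ja,s98}. For systems of this form Sokolov and Startsev \cite{ss} constructed the symmetries from the integrals. Startsev \cite{s17b} proved a converse in which the integrals are replaced by operators called formal integrals. The corresponding results for scalar quad graph equations are in \cite{as} and \cite{s17a}.

In three or more variables the Laplace cascade is in general not available \cite{t06}, and the conjecture needs a precise statement. For instance, the Kadomtsev--Petviashvili equation has symmetries with arbitrary functions of one variable. What matters turns out to be the number of arguments of the arbitrary function and the order of the symmetry. With the definitions of Section 2, our result for second order equations is the following.

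\begin{theorem}\label{T1}
For a scalar second order analytic PDE in $n\ge2$ independent variables the following conditions are locally equivalent:
\begin{enumerate}
\item[(i)] it is Darboux integrable;
\item[(ii)] it has a symmetry of order at least two depending on an arbitrary function of $n-1$ arguments;
\item[(iii)] it has a symmetry, of any order, depending on an arbitrary function of $n$ arguments;
\item[(iv)] for every $s\ge n$ it has a symmetry depending on an arbitrary function of $s$ arguments.
\end{enumerate}
\end{theorem}

The equation may be fully nonlinear and of any type. We do not assume that its symbol factorizes, nor that the arguments are integrals.

In Section 2 we prove a criterion for systems (Theorem \ref{T2}), the master symmetry property (Theorem \ref{T3}) and a criterion for scalar equations of order $m$ (Theorem \ref{T4}). We then deduce Theorem \ref{T1} and show by examples that the results are sharp. Section 3 deals with lattice equations, and Section 4 contains some final remarks.

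%%%%%%%%%%%%%%%%%%%%%%
\section{Factorizable symbols, Darboux integrability and master symmetries in $n$ variables.}
%%%%%%%%%%%%%%%%%%%%%%

Consider a Cauchy--Kovalevskaya system
\begin{equation}\label{ck}
\frac{\partial^mu}{(\partial x^n)^m}=f,\qquad u=(u^1,\dots,u^q),\quad x=(x^1,\dots,x^n),\quad n\ge2,
\end{equation}
where $f$ is holomorphic in $x$ and in the derivatives $u_\alpha$ with $|\alpha|\le m$, $\alpha_n<m$. Near a generic point any scalar equation takes this form after a linear change of $x$. Put $\rho=mq$.

Let $K$ be the field of meromorphic functions of finitely many of the variables $x$, $u_\alpha$ ($\alpha_n<m$) on a connected open set. All statements are local: we are allowed to shrink this set, which does not affect linear independence. The \emph{order} of $g\in K$ is the largest $|\alpha|$ on which it depends. We write $D_i$ for the total derivatives on solutions, $\nabla g=(D_1g,\dots,D_ng)$ and $g_*=\sum g_{u_\alpha}D^\alpha$. Let $\ell$ be the linearization of (\ref{ck}) and $\sigma(\ell)$ its principal symbol. The \emph{symbol} of (\ref{ck}) is $P(\xi)=\det\sigma(\ell)$. It has degree $\rho$ and is monic in $\xi_n$. A \emph{symmetry} is a $Q\in K^q$ with $\ell Q=0$.

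Let $M$ be the $K$--span of the contact forms $d_Vg=dg-\sum D_ig\,dx^i$. Total vector fields $\sum Z^iD_i$ act on $M$ by Lie derivative. In this way $M$ is a module over the rings of operators
\[
\cD=K[D_1,\dots,D_n]\ \supset\ A=K[D_1,\dots,D_{n-1}].
\]
The following facts are immediate from (\ref{ck}).
\begin{itemize}
\item $M=\cD^q/\cD^q\ell$ is free over $A$, with the $\rho$ generators $D_n^kd_Vu^j$, $k<m$.
\item For the filtration by order, $\operatorname{gr}M=K[\xi]^q/K[\xi]^q\sigma(\ell)$. It is free of rank $\rho$ over $K[\xi']$, where $\xi'=(\xi_1,\dots,\xi_{n-1})$, and $P$ is the characteristic polynomial of multiplication by $\xi_n$.
\item Symmetries $Q$ are the same as $\cD$--linear maps $M\to K$, $\theta\mapsto\theta(Q)$, where $(d_Vg)(Q)=g_*Q$.
\end{itemize}
The ring $A$ is a Noetherian domain, so it has a skew field of fractions $\Delta$ \cite{mr}. Order and principal symbol extend to $\Delta$. The rank of an $A$--module is its dimension after tensoring with $\Delta$, and $\bM=\Delta\otimes_AM$ is a $\Delta[D_n]$--module of dimension $\rho$ over $\Delta$. Passing to $\bM$ is a concrete form of Tsarev's idea of factorizing linear PDE's modulo systems whose solutions depend on fewer variables \cite{t08}.

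\begin{definition}
A \emph{symmetry depending on an arbitrary function of $s$ arguments}, briefly a \emph{family}, is a finite sum
\begin{equation}\label{fam}
Q_F=\sum_\gamma a_\gamma F_\gamma(w^1,\dots,w^s)
\end{equation}
which is a symmetry for every $F$. Here the $F_\gamma$ are the partial derivatives of $F$, the $a_\gamma\in K^q$ are not all zero, and the $w^i\in K$ are functionally independent. The \emph{order} of the family is the largest order of its members. A finite set of families is \emph{complete} if no nonzero $\theta\in M$ vanishes on all their members.
\end{definition}

Completeness says that every linear differential equation satisfied by all these symmetries follows from $\ell Q=0$. Polynomials $F$ suffice throughout, because an expression linear in the $F_\gamma$ which vanishes for all polynomials has zero coefficients. A nonlinear dependence on $F$ gives a family (\ref{fam}) on varying $F$.

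From now on $X$, $Y$ denote total vector fields of the form $D_n+v$, with $v=\sum_{i<n}v^iD_i$, and $X(\xi)$ is the symbol of $X$. An \emph{integral} of $X$ is a $g\in K$ with $Xg=0$. Integrals $w^1,\dots,w^{n-1}$ are \emph{transversal coordinates} if the $\nabla w^i$ are independent. They determine vector fields $\partial_1,\dots,\partial_{n-1}\in A$ by $\partial_iw^k=\delta_i^k$. The fields $\partial_i$, $X$ commute, since their commutators are total fields annihilating $w$ and $x^n$. So the $\partial_i$ map integrals to integrals, and the monomials $\partial^\gamma$ are a left and a right $K$--basis of $A$.

\begin{definition}
The field $X$ has \emph{$\mu$ independent integrals} if it has transversal coordinates $w$ and integrals $z^1,\dots,z^\mu$ such that the $w^i$ and all the $\partial^\gamma z^j$ are functionally independent. The system (\ref{ck}) is \emph{Darboux integrable} if distinct fields $X_1,\dots,X_p$ have $\mu_1,\dots,\mu_p\ge1$ independent integrals with $\mu_1+\dots+\mu_p=\rho$.
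\end{definition}

On a solution each $z^j$ is a function of $w$. So the integrals account for all the $\rho$ functions of $n-1$ variables in the Cauchy data.

For an integral $g$ the form $\omega(g)=dg-\sum\partial_ig\,dw^i$ belongs to $M$, and
\begin{equation}\label{om}
X\omega(g)=0,\qquad \partial_i\,\omega(g)=\omega(\partial_ig).
\end{equation}
The $dw^i$ are independent modulo $M$. Hence $z^1,\dots,z^\mu$ are independent integrals exactly when the $\omega(z^j)$ are independent over $A$. As $M$ is free, for $\mu=1$ this only asks that $z^1$ be functionally independent of $w$. For a hyperbolic second order equation in the plane we thus recover the classical definition: two invariants for each characteristic.

\subsection{Integrals and contact forms}

\begin{lemma}\label{L1}
Let $g^1,\dots,g^s\in K$ be functionally independent, and let $r$ be the rank of $\nabla g^1,\dots,\nabla g^s$.
\begin{enumerate}
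\item[(a)] If $r\le n-2$, the span of the $dg^i$ contains no nonzero contact form, and $s=r$.
\item[(b)] If $s\ge n-1$ and the $g^i$ are the arguments of a family, then $r=n-1$. The $g^i$ are integrals of a unique $X$, and $X(\xi)$ divides $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some nonzero vector field $Z\in A$ annihilates all the $g^i$. It preserves the space of contact forms in the span of the $dg^i$, which has dimension $s-r$. Each of these forms is therefore killed by a nonzero element of $K[Z]\subset A$. It vanishes because $M$ is free.

(b) Let $a(\eta)$ be the homogeneous part of highest degree of $\sum a_\gamma\eta^\gamma$. The highest derivatives of $F$ in $\ell Q_F=0$ give $\sigma(\ell)\big(\sum\eta_i\nabla g^i\big)\,a(\eta)=0$. So $P$ vanishes on the span of the $\nabla g^i$, and $r\le n-1$. By (a), $r=n-1$. The span is then a hyperplane whose equation divides $P$. Since $P$ is monic in $\xi_n$, this equation can be written as $X(\xi)=0$.
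\end{proof}

In case (b) we say that the family lies \emph{along} $X$. We shall also use a standard fact of linear algebra.

\begin{lemma}\label{L2}
Let $\tau$ be a derivation (an automorphism) of a field, and $I$ its kernel (its fixed field). A space of finitely supported vectors which is stable under the componentwise action of $\tau$ is spanned by vectors with entries in $I$.
\end{lemma}

\begin{proof}
The space is spanned by its nonzero vectors $b$ of minimal support. Normalize one entry of $b$ to $1$. Then $\tau b$ (respectively $\tau b-b$) has smaller support, so it is zero.
\end{proof}

Let $N_X$ be the $\cD$--module $A$, on which $A$ acts by left multiplication and $X$ acts by $b\mapsto[X,b]$. Equivalently, $D_n$ acts by $b\mapsto[D_n,b]-bv$. The same formulas define the $\Delta[D_n]$--module $\bN_X=\Delta$. It is simple, being of dimension one, and
\begin{equation}\label{noniso}
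\bN_X\not\cong\bN_{X'}\qquad\text{for }X\ne X'.
\end{equation}
Indeed, an isomorphism has the form $b\mapsto bc$ with $[D_n,c]+vc-cv'=0$. The terms of order $\operatorname{ord}c+1$ give $v=v'$.

Let $w$ be transversal coordinates of $X$, so that $F_\gamma(w)=\partial^\gamma F(w)$. For $b\in A$ and an integral $G$ we have $X(bG)=[X,b]G$. Hence the formula
\begin{equation}\label{hom}
\theta(Q_F)=\varphi(\theta)F(w),\qquad\theta\in M,
\end{equation}
identifies the families with arguments $w$ with the nonzero $\cD$--linear maps $\varphi:M\to N_X$. For the same reason, the operator $S=\varphi(d_Vu)=\sum a_\gamma\partial^\gamma$ maps \emph{every} integral of $X$ to a symmetry.

Call an element $\theta$ of a $\cD$--module \emph{$X$--finite} if the $X^k\theta$ span a finite dimensional $K$--space, that is, if a nonzero element of $K[X]$ kills $\theta$. All elements of $N_X$ are $X$--finite, because $[X,\cdot]$ does not raise the order. Let $M_X$ be the set of $X$--finite elements of $M$. Part (b) of the next lemma is analogous to the integrability of the non-accessible forms in control theory \cite{amp}. Its proof uses the Cartan system of a Pfaffian system \cite[Ch.~II]{bc}.

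\begin{lemma}\label{L3}
\begin{enumerate}
\item[(a)] $M_X$ is a $\cD$--submodule. Its rank is at most the multiplicity of $X(\xi)$ in $P$.
\item[(b)] $X$ has $\mu\ge1$ independent integrals if and only if $\rk M_X\ge\mu$.
\item[(c)] Every $\cD$--submodule of $M$ of rank one lies in some $M_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $V$ is finite dimensional and $X$--stable, so is $V+\sum D_iV$, since $[X,D_i]$ is a total vector field. Hence $M_X$ is a submodule.

Let $\mu$ be its rank. Its elements of order at most $k$ form a space of dimension at least $\mu k^{n-1}/(n-1)!+O(k^{n-2})$. So $\operatorname{gr}M_X$ has rank at least $\mu$ over $K[\xi']$. For $\theta\in M_X$ the forms $X^k\theta$ have bounded order, so a power of $X(\xi)$ kills the symbol of $\theta$. Thus $\operatorname{gr}M_X$ lies in a generalized eigenspace of $\xi_n$ on $K(\xi')\otimes\operatorname{gr}M$. The dimension of this eigenspace is the multiplicity of $X(\xi)$ in $P$.

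(b) Necessity follows from (\ref{om}). Conversely, take $\mu$ elements of $M_X$ independent over $A$. Let $V$ be the span of $dx^n$, of these elements and of all their $X$--derivatives. It is finite dimensional and $L_XV\subset V$, where $L$ is the Lie derivative.

Consider vector fields given by formal sums of $\partial/\partial x^i$, $\partial/\partial u^j_\alpha$ with coefficients in $K$. Let $\mathcal Z$ be the $K$--space of those $Z$ for which $\iota_ZV=0$ and $L_ZV\subset V$. We have
\[
\iota_{[Z',Z]}=[L_{Z'},\iota_Z],\qquad L_{[Z',Z]}=[L_{Z'},L_Z].
\]
So $[Z',\mathcal Z]\subset\mathcal Z$ whenever $L_{Z'}V\subset V$. In particular $\mathcal Z$ is involutive and $[X,\mathcal Z]\subset\mathcal Z$.

A basis of $V$ involves finitely many coordinates, and so do the linear equations defining $\mathcal Z$. The annihilator $C\supset V$ of $\mathcal Z$ is therefore a Pfaffian system in these coordinates. By the Frobenius theorem, near a generic point it has a basis $dy^1,\dots,dy^N$ with $y^N=x^n$. Since $L_XC\subset C$, each $Xy^i$ is a function of $y$. Rectifying this vector field, we may assume that $y^1,\dots,y^{N-1}$ are integrals of $X$.

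Contact forms vanish on $X$, so our $\mu$ forms lie in the span of $dy^1,\dots,dy^{N-1}$. By Lemma \ref{L1}(a) we can choose transversal coordinates among $y^1,\dots,y^{N-1}$. The $\mu$ forms are then $K$--linear combinations of the $\omega(y^i)$. Hence $\mu$ of the $\omega(y^i)$ are independent over $A$.

(c) Any two nonzero elements of the submodule satisfy $b\theta=b'\theta'$ with nonzero $b,b'\in A$. So the symbols of its elements span one line in $K(\xi')\otimes\operatorname{gr}M$. This line is stable under $\xi_n$. The eigenvalue is a rational function of $\xi'$, homogeneous of degree one. It is a root of the monic polynomial $P$, hence a polynomial, hence a linear form $-\sum v^i\xi_i$. Then $Y=D_n+\sum v^iD_i$ does not raise the order on the submodule. So all its elements are $Y$--finite.
\end{proof}

\subsection{The criterion for systems}

\begin{theorem}\label{T2}
The system (\ref{ck}) is Darboux integrable if and only if it has a complete set of families with $n-1$ arguments. In this case $P=\prod_aX_a(\xi)^{\mu_a}$. Moreover there is a complete set $S_{aj}F(w_a)$, $j=1,\dots,\mu_a$, where the operator $S_{aj}\in A^q$ maps every integral of $X_a$ to a symmetry.
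\end{theorem}

\begin{proof}
Let the system be Darboux integrable. The formula for $P$ follows from Lemma \ref{L3}(a),(b) and $\deg P=\rho$. By (\ref{om}) the forms $\omega(z^j)$ attached to $X_a$ generate in $\bM$ a copy of $\bN_{X_a}^{\mu_a}$. By (\ref{noniso}) the sum of these copies is direct. Comparing dimensions,
\begin{equation}\label{split}
\bM=\bigoplus_a\bN_{X_a}^{\mu_a}.
\end{equation}
Let $\psi:\bM\to\bN_X$ be one of the $\rho$ projections. We remove its denominators. The right ideal
\[
J=\{b\in A:\ \psi(M)\,b\subset A\}
\]
is nonzero, because the images of a basis of $M$ have a common right denominator. It is stable under $[X,\cdot]$, because
\[
\psi(\theta)[X,b]=[X,\psi(\theta)b]-\psi(X\theta)b .
\]
On $b=\sum\partial^\gamma b_\gamma$ this commutator acts by $b_\gamma\mapsto Xb_\gamma$. By Lemma \ref{L2}, $J$ contains an $r\ne0$ commuting with $X$. Then $\varphi(\theta)=\psi(\theta)r$ is a $\cD$--linear map $M\to N_X$, and by (\ref{hom}) it is a family. The $\rho$ maps obtained in this way have no common kernel, so the families are complete.

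Conversely, by Lemma \ref{L1}(b) and (\ref{hom}) a complete set gives an embedding $M\subset\bigoplus_aN_{X_a}^{k_a}$ with distinct $X_a$. By (\ref{noniso}) the submodule $\bM$ of the semisimple module $\bigoplus\bN_{X_a}^{k_a}$ is the direct sum of its intersections with the $\bN_{X_a}^{k_a}$. So the ranks of the modules $M\cap N_{X_a}^{k_a}$ add up to $\rho$. These modules lie in $M_{X_a}$, and Lemma \ref{L3}(b) provides the integrals.
\end{proof}

\subsection{Master symmetries produce integrals}

We now take $q=1$. The bracket $[Q,Q']=Q'_*Q-Q_*Q'$ of two symmetries is a symmetry. We call the principal symbol of $Q_*$ the \emph{symbol of $Q$}. Its degree in $\xi_n$ is less than $m$, so it is not divisible by $P$.

\begin{theorem}\label{T3}
Let $P$ be squarefree. Let $Q_F$ be a family along $X$, of order $k\ge2$, with $n-1$ arguments $w$.
\begin{enumerate}
\item[(a)] Some member of the family has order $k$ and symbol not divisible by $X(\xi)$.
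\item[(b)] Let $Q'$ be a symmetry of order $k'\ge2$ with symbol not divisible by $X(\xi)$. Then $[Q',Q_F]$ is a family with arguments $w$, of order exactly $k+k'-1$.
\item[(c)] $X$ has an integral functionally independent of $w$.
\end{enumerate}
\end{theorem}

\begin{proof}
The symbol of a commutator in $\cD$ is given by the Poisson bracket
\[
\{b,c\}=b_\xi\cdot\nabla c-c_\xi\cdot\nabla b ,
\]
where $b_\xi$ is the gradient in $\xi$ and $\nabla$ acts on the coefficients. Write $\ell=\sum c_\alpha D^\alpha$. Let $Q$ be a symmetry of order at most $k$, where $k\ge2$, and let $\sigma$ be the symbol of $Q_*$ in degree $k$. Applying $d_V$ to $\ell Q=0$ and using $\ell\,d_Vu=0$, we get
\[
[\ell,Q_*]\,d_Vu=-\sum(D^\alpha Q)\,d_Vc_\alpha .
\]
The right hand side has order at most $m<m+k-1$. Hence
\begin{equation}\label{tr}
\{P,\sigma\}\equiv0\pmod P .
\end{equation}

The symbol of $(Q_F)_*$ in degree $k$ has the form $\sigma_F=\sum s_\gamma(\xi)F_\gamma(w)$, with the $s_\gamma$ independent of $F$. We need the following remark.

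\smallskip
$(*)$ \emph{Let $\pi$ be an irreducible polynomial which does not divide all the $s_\gamma$. If $\{b,\pi\}\equiv0$ and $\{b,\sigma_F\}\equiv0$ modulo $\pi$ for all $F$, then $b_\xi\cdot\nabla w^i\equiv0$ modulo $\pi$ for all $i$.}
\smallskip

Indeed, the $s_\gamma$ divisible by $\pi$ contribute nothing modulo $\pi$. Let $d$ be the largest $|\gamma|$ among the others. The derivatives of $F$ of order $d+1$ in $\{b,\sigma_F\}$ give
\[
\Big(\sum_{|\gamma|=d}s_\gamma\eta^\gamma\Big)\Big(\sum_i\eta_i\,b_\xi\cdot\nabla w^i\Big)\equiv0\pmod\pi .
\]
Since $K[\xi]/(\pi)$ is a domain, $(*)$ follows.

(a) Some irreducible factor $\pi$ of $P$ does not divide all the $s_\gamma$, because $P$ is squarefree. We have $\{P,\pi\}\equiv0$ modulo $\pi$, so by (\ref{tr}) we can apply $(*)$ with $b=P$. It shows that, over the fraction field of $K[\xi]/(\pi)$, the vector $P_\xi$ is a multiple of the vector $X$. This multiple is not zero, again because $P$ is squarefree. Euler's identity $\xi\cdot P_\xi=mP$ now gives $X(\xi)\equiv0$ modulo $\pi$. So $\pi$ is proportional to $X(\xi)$, which proves (a).

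(b) Clearly $[Q',Q_F]$ has the form (\ref{fam}) with arguments $w$. The form $d_V[Q',Q_F]$ equals $[(Q_F)_*,Q'_*]\,d_Vu$ up to terms of order at most $\max(k,k')<k+k'-1$. Let $\sigma'$ be the symbol of $Q'$. It is enough to show that $\{\sigma',\sigma_F\}\not\equiv0$ modulo $X(\xi)$ for some $F$.

Suppose not. As $X(\xi)$ is a simple factor of $P$, (\ref{tr}) gives $\{\sigma',X(\xi)\}\equiv0$ modulo $X(\xi)$. By (a) and $(*)$, the functions $\sigma'_\xi\cdot\nabla w^i$ vanish on the hyperplane $X(\xi)=0$. This hyperplane is spanned by the $\nabla w^i$. So $k'\sigma'=\xi\cdot\sigma'_\xi$ vanishes on it, a contradiction.

(c) Take for $Q'$ the member given by (a), and apply (b) repeatedly. We obtain families with arguments $w$ of unbounded order.

Let $I$ be the field of integrals of $X$. We claim that the coefficients $a_\gamma$ of \emph{all} families with arguments $w$ lie in one finite dimensional $I$--subspace $W$ of $K$. This proves (c). Indeed, if every element of $I$ were functionally dependent on $w$, the elements of $W$ would have bounded order, and so would the families.

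To prove the claim put $R=I[\partial_1,\dots,\partial_{n-1}]$, so that $A=K\otimes_IR$. The maps $\varphi$ of (\ref{hom}) lie in the Noetherian right $A$--module $\operatorname{Hom}_A(M,A)$. Let $\varphi_1,\dots,\varphi_l$ be some of them which generate the same submodule as all of them. Let $W$ be the $I$--span of the left coefficients of the operators $\varphi_j(d_Vu)$ in the basis $\partial^\gamma$.

For any $\varphi$ consider the relations
\[
\varphi(\theta)\,b_0=\sum_{j=1}^l\varphi_j(\theta)\,b_j\quad\text{for all }\theta\in M,\qquad b_0,\dots,b_l\in A .
\]
They form a right $K$--space, which contains a relation with $b_0=1$. It is stable under $[X,\cdot]$: commute a relation with $X$ and subtract the same relation at $X\theta$. By Lemma \ref{L2} there is a relation with $b_0,\dots,b_l\in R$ and $b_0\ne0$. Thus $\varphi(d_Vu)\,b_0\in W\otimes_IR$. The right module $(K/W)\otimes_IR$ is free over the domain $R$. Hence $\varphi(d_Vu)\in W\otimes_IR$, which is the claim.
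\end{proof}

\subsection{The criterion for scalar equations}

\begin{lemma}\label{L4}
Suppose that $M_X\ne0$ and that there is a family $SF(w)$ with $n-1$ arguments along $X$. Then along $X$ there are families of order at least two with any number $s\ge n-1$ of arguments.
\end{lemma}

\begin{proof}
By Lemma \ref{L3}(b), $X$ has infinitely many functionally independent integrals, and so it has integrals of arbitrarily high order. Let $a_\gamma\ne0$ be a coefficient of $S$ with $|\gamma|$ maximal. Take an integral $g$ whose order exceeds $1$ and the orders of $w$ and $a_\gamma$. In the family $S(gF(w))$ the coefficient of $F_\gamma$ is $ga_\gamma$, so this family has order at least two. Further integrals can be added to the arguments of $F$.
\end{proof}

\begin{theorem}\label{T4}
A scalar equation of order $m$ with squarefree symbol is Darboux integrable if and only if it has families of order at least two, with $n-1$ arguments, along $m-1$ distinct fields.
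\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{T2} and Lemma \ref{L4}.

Conversely, let the families lie along $X_1,\dots,X_{m-1}$. By Theorem \ref{T3}(c) each $X_a$ has one independent integral. The families define a map $\varphi:M\to\bigoplus N_{X_a}$ with nonzero components. By (\ref{noniso}) the induced map $\bM\to\bigoplus\bN_{X_a}$ is onto. So $\ker\varphi$ has rank one, and by Lemma \ref{L3}(c) it lies in some $M_Y$.

Suppose that $Y=X_a$. Every $\theta\in\varphi^{-1}(N_{X_a})$ is sent into $\ker\varphi$ by a nonzero element of $K[X_a]$, and the result is killed by another one. So $M_{X_a}$ contains the rank two module $\varphi^{-1}(N_{X_a})$, against Lemma \ref{L3}(a). Hence $Y$ is a new field, and Lemma \ref{L3}(b) gives the $m$--th integral.
\end{proof}

For $m=1$ the condition is empty. So every scalar first order equation is Darboux integrable and has families with any number of arguments, in agreement with \cite{gls}.

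\begin{proof}[Proof of Theorem \ref{T1}]
Theorem \ref{T2} and Lemma \ref{L4} give (i)$\Rightarrow$(iv), and (iv)$\Rightarrow$(iii) is trivial.

Assume (iii). By Lemma \ref{L1}(b) the arguments are integrals of some $X$, and we may take $w^1,\dots,w^{n-1}$ as transversal coordinates. Then $0\ne\omega(w^n)\in M_X$. For some $j$ the substitution $F=(w^n)^jG(w^1,\dots,w^{n-1})$ gives a nonzero family with $n-1$ arguments, since otherwise $Q_F$ would vanish for all polynomials. Lemma \ref{L4} gives (ii).

Assume (ii). If $P$ is squarefree, Theorem \ref{T4} gives (i). Otherwise $P=X(\xi)^2$. The kernel of $\varphi:M\to N_X$ has rank one, so it lies in $M_X$ by Lemma \ref{L3}(a),(c). As in the previous proof, $M_X$ then contains $\varphi^{-1}(N_X)=M$. By Lemma \ref{L3}(b), $X$ has two independent integrals, which is (i).
\end{proof}

\subsection{Examples}

The first example illustrates Theorem \ref{T1}. The other three show that the hypotheses cannot be weakened. In these the independent variables are $x$, $y$ and $t=(t^1,\dots,t^{n-2})$, and $x+y$ plays the role of $x^n$.

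\begin{enumerate}
\item Consider the Monge--Amp\`ere equation of Goursat type \cite{aamp}
\begin{equation}\label{ma}
\det H=0,\qquad H_{ij}=u_{x^ix^j}-b_{ij},
\end{equation}
where $b$ is a constant $n\times n$ matrix, not necessarily symmetric. At a generic point $H$ has rank $n-1$. Take nonzero vectors with $HX=0$ and $Y^TH=0$. Then $\ell$ is proportional to $\sum Y^iX^jD_iD_j$. The functions $w^k=u_{x^k}-\sum_jb_{kj}x^j$ satisfy $D_jw^k=H_{kj}$, so $Xw^k=0$. They also satisfy $\ell w^k=0$, which is the derivative of (\ref{ma}) in $x^k$. Hence $F(w^1,\dots,w^n)$ is a symmetry for every $F$. By Theorem \ref{T1} this one family of contact symmetries implies that (\ref{ma}) is Darboux integrable, and that it has generalized symmetries with any number of arguments.

\item \emph{$n-2$ arguments are not enough.} The equation $u_{xy}=u$ has the second order symmetry $F(t)\,u_{xx}$. For $j\ge0$ put $e_j=D_y^jd_Vu$ and $e_{-j}=D_x^jd_Vu$. The $e_j$, $j\in\Z$, are a basis of $M$ over $K[D_t]$, and $D_ye_j=e_{j+1}$. So $D_y$ raises the largest index occurring in any nonzero form, and $M_{D_y}=0$. As $\xi_y$ divides $P$, by Theorem \ref{T2} the equation is not Darboux integrable.

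\item \emph{Point symmetries with $n-1$ arguments are not enough.} The equation
\begin{equation}
u_{xy}+y\,u_y=0
\end{equation}
has the symmetry $F(x,t)$. Keep $e_j$ for $j\ge0$ and put $e_{-j}=(D_x+y)^jd_Vu$. From $[D_y,D_x+y]=1$ and $(D_x+y)D_y\,d_Vu=0$ we get $D_ye_{-j}=j\,e_{1-j}$ for $j\ge1$. Again $M_{D_y}=0$, and the equation is not Darboux integrable.

\item \emph{$m-2$ families are not enough.} For $m\ge3$ consider the equation, with squarefree symbol,
\begin{equation}\label{ex4}
(D_xD_y-1)\,\Pi u=0,\qquad\Pi=\prod_{a=1}^{m-2}(D_x+aD_y).
\end{equation}
Let $g_a$ be the left hand side with the factor $D_x+aD_y$ omitted. This factor annihilates $g_aF(y-ax,t)$, which is therefore a family of order $m-1$ with $n-1$ arguments.

The form $\Pi\,d_Vu$ generates a submodule isomorphic to $\cD/\cD(D_xD_y-1)$. By item 2 it has no nonzero $D_y$--finite element. Neither has the quotient $\cD/\cD\Pi$, because $\xi_y$ is prime to the symbol of $\Pi$. So $M_{D_y}=0$, and (\ref{ex4}) is not Darboux integrable.
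\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%
\section{Lattice systems with symmetries depending on arbitrary functions.}
%%%%%%%%%%%%%%%%%%%%%%

Let $T^p$, $p\in\Z^n$, be the lattice shifts, let $T_n$ be the unit shift in the last variable, and identify $\Z^{n-1}$ with $\{p_n=0\}$. We consider autonomous systems
\begin{equation}\label{lat}
T_nu=f,\qquad u=(u^1,\dots,u^\rho),
\end{equation}
where $f$ is a rational function of finitely many $u_\gamma=T^\gamma u$, $\gamma\in\Z^{n-1}$. We assume that (\ref{lat}) is \emph{reversible}, i.e.\ that $T_n$ is an automorphism of the field $K=\mathbb C(u_\gamma^j)$.

In this Section $A$ is the Noetherian domain of operators $\sum_{\gamma\in\Z^{n-1}}a_\gamma T^\gamma$ and $\Delta$ is its skew field of fractions. The $K$--span $M$ of the $du_\gamma^j$ is free of rank $\rho$ over $A$, and $\bM=\Delta\otimes_AM$. A symmetry is a $K$--linear map $M\to K$ commuting with all shifts. Its characteristic $Q$ is the image of $du$.

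An \emph{integral} with period $\beta\in\Z^n$, $\beta_n>0$, is a nonconstant $g\in K$ with $T^\beta g=g$. The system is \emph{Darboux integrable} if the differentials of its integrals span $\bM$. A \emph{family} is a finite sum
\begin{equation}\label{lfam}
Q_F=\sum_pa_pF(T^pw),\qquad a_p\in K^\rho,
\end{equation}
not identically zero, which is a symmetry for every polynomial $F$. Here $w$ is a tuple of nonconstant elements of $K$. Completeness is defined as before.

\begin{theorem}\label{T5}
\begin{enumerate}
\item[(a)] For every family, $\{p:T^pw=w\}=\Z\beta$ with $\beta_n>0$. So its arguments are integrals. We call $\beta$ the period of the family.
\item[(b)] A Darboux integrable system has a complete set of families. It contains a family in each direction in which there is an integral.
\item[(c)] If a system has a complete set of families whose periods are distinct primitive vectors, it is Darboux integrable.
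\end{enumerate}
\end{theorem}

\begin{proof}
(a) The group $\Gamma=\{p:T^pw=w\}$ meets $\Z^{n-1}$ trivially, so it is either zero or of the stated form. The values of $F$ at distinct points $T^pw$ are independent. If $\Gamma=0$, take $a_p\ne0$ with $p_n$ maximal. The term $(T_na_p)F(T_nT^pw)$ in the determining equation $T_nQ_F=f_*Q_F$ cannot cancel, a contradiction.

For each direction $a$ let $\bM_a$ be the $\Delta$--span of the differentials of the integrals with period in that direction. It is stable under all shifts. We show that the sum of the $\bM_a$ is direct.

Take a minimal relation $\sum b_k\,dg_k=0$ between integrals, with $b_1=1$. Passing to multiples, choose periods $\beta_k$ with the same last component. Applying $T^{\beta_1}$ and using minimality, we find
\[
(T^{\beta_1}b_kT^{-\beta_1})\,T^{\beta_1-\beta_k}=b_k .
\]
The leading exponent for the lexicographic order on $\Z^{n-1}$ is additive on products in $\Delta$, and it is unchanged by the conjugation. So $\beta_k=\beta_1$. Thus a minimal relation involves only one direction, and the sum is direct.

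(b) Now $\bM=\bigoplus\bM_a$. Fix $a$ and integrals $w=(w^1,\dots,w^s)$ in that direction whose differentials are a basis of $\bM_a$. Let $\Z\beta$ be the group of shifts fixing $w$, and put $h=\beta_n>0$, $\tau=T^\beta$. Let $\psi:\bM\to\Delta$ be the coefficient of $dw^k$, extended by zero on the other summands. Then $\psi(\tau\theta)=\tau\psi(\theta)\tau^{-1}$.

The nonzero right ideal $\{b\in A:\psi(M)b\subset A\}$ is therefore stable under conjugation by $\tau$. By Lemma \ref{L2} it contains an $r\ne0$ commuting with $\tau$. The map $\lambda_F(\theta)=(\psi(\theta)r)F(w)$ from $M$ to $K$ is $A$--linear and commutes with $\tau$, hence with $T_n^h$. So
\[
\Lambda_F=\sum_{j=0}^{h-1}T_n^j\,\lambda_F\,T_n^{-j}
\]
commutes with all shifts. It is a symmetry of the form (\ref{lfam}).

The $j$--th term contains only the $F(T^pw)$ with $p_n=j$, and the points $T^pw$ with $0\le p_n<h$ are distinct. So $\Lambda_F(\theta)=0$ for all $F$ only if $\psi(\theta)=0$. As $a$ and $k$ vary we obtain a complete set.

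(c) For a family of period $\beta$, the expressions $\sum c_pF(T^pw)$ form a free $A$--module of rank $h=\beta_n$. By completeness, $\rho$ is at most the sum of these numbers $h$. Distinct primitive periods have distinct directions. So it suffices to show that $\dim\bM_a\ge h$ in the direction of $\beta$.

Let $g$ be an argument of the family. Suppose that $dg,T_ndg,\dots,T_n^{h-1}dg$ are dependent over $A$. The relations $\sum_{0\le p_n<h}c_pT^pdg=0$ are stable under $T^\beta$. By Lemma \ref{L2} there is one with coefficients in the fixed field $I$ of $T^\beta$. So $dg$ is killed by a nonzero element $r$ of the skew group ring $R=I[\Z^n/\Z\beta]$.

This ring is a domain, because $\beta$ is primitive. It is free of rank $h$ over the Noetherian domain $R_0=I[\Z^{n-1}]\subset A$. The left ideal $Rr\cong R$ has the same rank, so $Rr\cap R_0\ne0$. Then a nonzero element of $A$ kills $dg$, which is impossible.
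\end{proof}

\subsection{Equations on the cube}

Consider a scalar equation relating the $2^n$ vertices of a unit cube, solved rationally for the last vertex. Take $p_1+\dots+p_n$ as the last lattice coordinate, and the values on $n$ consecutive layers as components. The equation becomes a system (\ref{lat}) with $\rho=n$, which we assume reversible.

If there is an integral along each of the $n$ edges, the corresponding $\bM_a$ fill $\bM$, and the equation is Darboux integrable. So, by Theorem \ref{T5}(a),(b), \emph{the equation has an integral along every edge if and only if it has a family along every edge}. No condition on the periods is needed here. For $n=2$ the construction of symmetries from integrals is due to Adler and Startsev \cite{as}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusive remarks.}
%%%%%%%%%%%%%%%%%%%%%%

For PDE's the conjecture of \cite{gls} holds in any number of variables, once the arbitrary functions have $n-1$ arguments and there are enough families. For a scalar second order equation one family of generalized symmetries is enough. By (\ref{ex4}) one family is not enough from the third order on, even in the plane. The link with factorization is the splitting (\ref{split}) of the linearized equation into first order pieces. It forces the symbol to be a product of linear factors, and the examples show that this product form alone is not sufficient.

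With respect to \cite{s17a,ss,s17b,as}, the main new points are the following: the number of independent variables is arbitrary, the thresholds of Theorems \ref{T1} and \ref{T4} are sharp, and the master symmetry property is proved in general and used to produce integrals.

On the lattice our result is less complete. Theorem \ref{T5} covers autonomous rational systems, and families whose arguments depend on the field. Apart from the cube equations above, we have not proved the converse for repeated or non-primitive periods, and we have no discrete analogue of Theorem \ref{T4}.

\begin{thebibliography}{99}

\bibitem{as} V.E. Adler, S.Ya. Startsev, Discrete analogues of the Liouville equation, \emph{Theor. Math. Phys.} \textbf{121} (1999) 1484--1495.

\bibitem{aamp} D.V. Alekseevsky, R. Alonso-Blanco, G. Manno, F. Pugliese, Contact geometry of multidimensional Monge--Amp\`ere equations: characteristics, intermediate integrals and solutions, \emph{Ann. Inst. Fourier} \textbf{62} (2012) 497--524.

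\bibitem{ak} I.M. Anderson, N. Kamran, The variational bicomplex for hyperbolic second-order scalar partial differential equations in the plane, \emph{Duke Math. J.} \textbf{87} (1997) 265--319.

\bibitem{amp} E. Aranda-Bricaire, C.H. Moog, J.-B. Pomet, A linear algebraic framework for dynamic feedback linearization, \emph{IEEE Trans. Automat. Control} \textbf{40} (1995) 127--132.

\bibitem{bc} R.L. Bryant, S.S. Chern, R.B. Gardner, H.L. Goldschmidt, P.A. Griffiths, \emph{Exterior Differential Systems}, Springer, 1991.

\bibitem{gls} G. Gubbiotti, D. Levi, C. Scimiterna, On partial differential and difference equations with symmetries depending on arbitrary functions, \emph{Acta Polytechnica} \textbf{56} (2016) 193--201, arXiv:1512.01967.

\bibitem{ja} M. Jur\'a\v s, I.M. Anderson, Generalized Laplace invariants and the method of Darboux, \emph{Duke Math. J.} \textbf{89} (1997) 351--375.

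\bibitem{mr} J.C. McConnell, J.C. Robson, \emph{Noncommutative Noetherian Rings}, Wiley, 1987.

\bibitem{m98} P. Medolaghi, Classificazione delle equazioni alle derivate parziali del secondo ordine, che ammettono un gruppo infinito di trasformazioni puntuali, \emph{Ann. Mat. Pura Appl.} \textbf{1} (1898) 229--263.

\bibitem{ss} V.V. Sokolov, S.Ya. Startsev, Symmetries of nonlinear hyperbolic systems of the Toda chain type, \emph{Theor. Math. Phys.} \textbf{155} (2008) 802--811.

\bibitem{sz} V.V. Sokolov, A.V. Zhiber, On the Darboux integrable hyperbolic equations, \emph{Phys. Lett. A} \textbf{208} (1995) 303--308.

\bibitem{s98} S.Ya. Startsev, Differential substitutions of the Miura transformation type, \emph{Theor. Math. Phys.} \textbf{116} (1998) 1001--1010.

\bibitem{s17a} S.Ya. Startsev, On relationships between symmetries depending on arbitrary functions and integrals of discrete equations, arXiv:1611.02235.

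\bibitem{s17b} S.Ya. Startsev, Formal integrals and Noether operators of nonlinear hyperbolic partial differential systems admitting a rich set of symmetries, \emph{SIGMA} \textbf{13} (2017) 034, arXiv:1511.09418.

\bibitem{t06} S.P. Tsarev, On factorization and solution of multidimensional linear partial differential equations, arXiv:cs/0609075.

\bibitem{t08} S.P. Tsarev, Factorization in categories of systems of linear partial differential equations, arXiv:0801.1341.

\bibitem{zs} A.V. Zhiber, A.B. Shabat, Klein--Gordon equations with a nontrivial group, \emph{Sov. Phys. Dokl.} \textbf{24} (1979) 607--609.

\bibitem{zss} A.V. Zhiber, V.V. Sokolov, S.Ya. Startsev, On nonlinear Darboux-integrable hyperbolic equations, \emph{Doklady Math.} \textbf{52} (1995) 128--130.

\end{thebibliography}

\end{document}
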